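\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[The toric ACC for lengths of extremal rays]
{A short proof of the toric ACC for lengths of extremal rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25; Secondary 14E30.}
\keywords{ascending chain condition, lengths of extremal rays,
toric Fano varieties, Cartier index}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ddiv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
Fujino and Ishitsuka established the ascending chain condition for the
lengths of $\mathbb Q$-factorial toric Fano varieties of Picard number one
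and fixed dimension. We give a short proof of their theorem by bounding the
Cartier index of each torus invariant prime divisor in terms of its least
degree on a curve.
\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the proof of a theorem of Fujino and Ishitsuka
\cite{fi} on the ascending chain condition (ACC) for lengths of extremal
rays.

We begin with the terminology. Varieties are defined over an algebraically
closed field $\Bbbk$, and curves are integral. A set of real numbers
{\em satisfies the ACC} if it contains no infinite strictly increasing
sequence.

\begin{defn}[Length]
Let $X$ be a normal $\mathbb Q$-factorial projective variety such that
$-K_X$ is ample and $\rho(X)=1$. The {\em length} of its unique extremal
ray is
$$
l(X):=\min\{-K_X\cdot C \mid C \text{ is a curve on } X\}.
$$
The minimum exists because a multiple of $-K_X$ is an ample Cartier
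divisor. A curve attaining it is called a {\em minimal curve}.
\end{defn}

The next conjecture grew out of a question of Shokurov.

\begin{conj}[{\cite[Conjecture 1.3]{fi}}]\label{conj}
Fix $n$. When $X$ runs over the $\mathbb Q$-factorial log canonical Fano
$n$-folds with $\rho(X)=1$, the numbers $l(X)$ form a set satisfying the
ACC.
\end{conj}

Let $\mathcal L_n^{\mathrm{toric}}$ be the set of lengths of
$\mathbb Q$-factorial toric Fano $n$-folds with $\rho(X)=1$. The result we
reprove is the toric case of the conjecture.

\begin{thm}[Main theorem, {\cite[Theorem 1.4]{fi}}]\label{main}
The set $\mathcal L_n^{\mathrm{toric}}$ satisfies the ACC for each
$n\geq 1$.
\end{thm}

Let $D_1,\dots,D_{n+1}$ be the torus invariant prime divisors on $X$, and
let $C$ be a minimal curve. Our proof rests on the observation that, for a
positive integer $r$,
\begin{equation}\label{key}
D_i\cdot C\geq \frac 1r \quad\Longrightarrow\quad
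r!\,D_i \text{ is Cartier}.
\end{equation}

Three ideas are taken from \cite{fi}. These are to write
$l(X)=\sum_i D_i\cdot C$, to show that a summand takes only finitely many
values above a given positive bound, and to compare $C$ with the invariant
curves not contained in $D_i$. A factorial appears in \cite{fi} as well.
There it annihilates the quotient of the lattice by the span of the ray
generators. This bounds the degree, over a minimal invariant curve, of the
covering of $X$ by a weighted projective space, and finiteness is then
deduced from estimates on greatest common divisors and least common
multiples of the weights. The implication \eqref{key} replaces all of these
steps. We need no covering, no weights, and no multiplicities of cones, nor
do we need to know that $C$ can be chosen torus invariant.

The one toric computation we use, Lemma \ref{local}, is standard, and we
include its proof. See \cite[5.1]{fulton} and \cite[Section 2]{fujino} for
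such intersection numbers, and \cite[Proposition 3.4]{hhhs} for the local
description of Cartier divisors. Cartier indices of the $D_i$ were
considered together with invariant curves by Casagrande and Di Rocco
\cite{cd}, in their study of toric varieties covered by lines. Outside the
toric setting, Mayanskiy \cite{mayanskiy} proved Conjecture \ref{conj} for
surfaces by methods of Alexeev and Nikulin. One case of his proof obtains
finiteness from a bound on the Cartier index of $K_X$.

Two examples may explain the shape of the argument. The first shows that
the summands need not be reciprocals of integers. The second shows why we
bound the indices of the individual $D_i$ and not that of $K_X$.

\begin{ex}\label{ex1}
Let $X=\mathbb P(a,b,c)$, where $a\leq b\leq c$ are pairwise coprime, and
let $D_1,D_2,D_3$ be the coordinate curves. Every curve has weighted degree
at least $a$, so $C=D_1$ is minimal. We have
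$$
D_1\cdot C=\frac{a}{bc},\qquad D_2\cdot C=\frac 1c,\qquad
D_3\cdot C=\frac 1b.
$$
\end{ex}

\begin{ex}\label{ex2}
For $X=\mathbb P(1,1,c)$ we get $l(X)=1+2/c>1$, although the Cartier index
$c/\gcd(c,2)$ of $K_X$ is unbounded. The divisors $D_1$ and $D_2$ have
index $c$, but each contributes only $1/c$ to the length. The large
contribution comes from $D_3$, which is Cartier.
\end{ex}

\section{Preliminaries}

Here we fix the notation and prove two elementary lemmas. The facts listed
in \ref{setup} are textbook material; see \cite[Chapter 3]{fulton} and
\cite[Chapters 3 and 4, Theorem 8.2.3]{cls}.

\begin{say}[Toric notation]\label{setup}
Let $X$ be a $\mathbb Q$-factorial toric Fano $n$-fold with $\rho(X)=1$.
Let $N\simeq\mathbb Z^n$ be its lattice and $M$ the dual lattice. The fan
of $X$ has $n+1$ rays, with primitive generators $v_1,\dots,v_{n+1}\in N$.
Any $n$ of these are linearly independent, and the maximal cones are
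$\sigma_j=\sum_{k\ne j}\mathbb R_{\geq 0}v_k$.

Let $D_j$ be the prime divisor corresponding to $v_j$. The affine chart
associated to $\sigma_j$ is $U_j=X\setminus D_j$, and these $n+1$ charts
cover $X$. We have
$$
-K_X=\sum_{k=1}^{n+1}D_k,\qquad
\ddiv(\chi^u)=\sum_{k=1}^{n+1}\langle u,v_k\rangle D_k\quad (u\in M).
$$

For $i\ne j$, let $C_{i,j}$ be the invariant curve corresponding to the
cone $\mu_{i,j}=\sigma_i\cap\sigma_j$. It lies in $D_k$ for all
$k\ne i,j$, and hence in $U_i\cup U_j$. Restriction of characters gives
$$
C_{i,j}\cap U_j=\Spec \Bbbk[\sigma_j^\vee\cap\mu_{i,j}^\perp\cap M].
$$
\end{say}

\begin{lem}\label{local}
For $i\ne j$, there is a positive integer $m_{i,j}$ such that
$m_{i,j}D_i$ is Cartier on $U_j$ and $D_i\cdot C_{i,j}=1/m_{i,j}$.
\end{lem}

\begin{proof}
Let $u$ be the generator of $\mu_{i,j}^\perp\cap M\simeq\mathbb Z$ with
$m_{i,j}:=\langle u,v_i\rangle>0$. Since $\langle u,v_k\rangle=0$ for
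$k\ne i,j$, the divisor $m_{i,j}D_i$ has local equation $\chi^u$ on $U_j$.
On $U_i$ it has local equation $1$. Its degree on $C_{i,j}$ is therefore
the number of zeros of $\chi^u$, counted with multiplicity, on the affine
line $C_{i,j}\cap U_j=\Spec\Bbbk[\chi^u]$. This number is one.
\end{proof}

The second lemma is a familiar fact about real numbers
(cf.~\cite[Section 2]{fi}).

\begin{lem}\label{acc}
Let $A\subset\mathbb R_{>0}$ be a set such that $A\cap[1/r,\infty)$ is
finite for every positive integer $r$. Then, for fixed $s$, the set
$\{x_1+\dots+x_s\mid x_1,\dots,x_s\in A\}$ satisfies the ACC.
\end{lem}

\begin{proof}
There is no infinite strictly increasing sequence in $A$, so every sequence
in $A$ has a non-increasing subsequence. Given a sequence of sums, apply
this to each of the $s$ summands in turn. The resulting subsequence of sums
is non-increasing, so the given sequence is not strictly increasing.
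\end{proof}

\section{Proof of the main theorem}

We keep the notation of \ref{setup}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be the set of all numbers $D_i\cdot C$, where $X$ is as in
\ref{setup}, $C$ is a minimal curve on $X$, and $1\leq i\leq n+1$. Then
$l(X)=\sum_i D_i\cdot C$ is a sum of $n+1$ elements of $A$. The
proposition below shows that $A\subset(0,1]$ and that at most $r!$ elements
of $A$ are $\geq 1/r$. By Lemma \ref{acc}, it implies the theorem.

\begin{prop}\label{prop}
Let $C$ be a minimal curve on $X$. Then $0<D_i\cdot C\leq 1$. If
$D_i\cdot C\geq 1/r$ for a positive integer $r$, then $r!\,D_i$ is Cartier,
and so $D_i\cdot C\in\frac{1}{r!}\mathbb Z$.
\end{prop}

Indeed, since $\rho(X)=1$, the divisor $D_i$ is numerically a positive
multiple of $-K_X$. Hence $C$ also has the least $D_i$-degree among all
curves, and Lemma \ref{local} gives
$$
0<D_i\cdot C\leq D_i\cdot C_{i,j}=\frac{1}{m_{i,j}}\leq 1
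\qquad\text{for all } j\ne i.
$$
Suppose that $D_i\cdot C\geq 1/r$. For each $j\ne i$ we then have
$m_{i,j}\leq r$, so $m_{i,j}$ divides $r!$ and $r!\,D_i$ is Cartier on
$U_j$. On the remaining chart $U_i$ this divisor is zero. Thus $r!\,D_i$ is
Cartier on $X$, which proves the proposition and the theorem.
\end{proof}

\begin{rem}
The proof also covers the log version of Conjecture \ref{conj} suggested in
\cite[Section 1]{fi}, when the boundary is torus invariant. Let
$I\subset[0,1]$ satisfy the descending chain condition, and let
$\Delta=\sum_i d_iD_i$ with $d_i\in I$ and $-(K_X+\Delta)$ ample. The least
degree of $-(K_X+\Delta)$ on a curve is $\sum_i(1-d_i)\,D_i\cdot C$, where
$C$ is a minimal curve. Any sequence of such pairs of dimension $n$ has a
subsequence along which all the non-negative numbers $1-d_i$ and
$D_i\cdot C$ are non-increasing. Hence these lengths satisfy the ACC too.
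\end{rem}

\end{document}
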